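# A short proof of the approximation theorem for graph partitioning with limited moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behbahani, Dalirrooyfard, Fata and Nevmyvaka gave a $\frac{2k}{k-1}(r+1)$-approximation for $r$-move $k$-partitioning that solves one linear program and rounds it in $O(mk)$ time. The difficult part of their proof shows that at most $r$ vertices move. We replace that part by one averaging inequality. The resulting proof is self-contained and gives the better factor $2(r+1)$ in the same running time. The same inequality also strengthens their bicriteria theorem. An independent appendix obtains the factor $r+2$ with a slower rounding.

## 1. The problem and the results

The input consists of:

- an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges and weights $c_{uv}\ge 0$;
- an initial label $\ell_v\in[k]=\{1,\dots,k\}$ for each vertex $v$;
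- terminals $s_1,\dots,s_k$ with $\ell_{s_i}=i$;
- an integer $r\ge1$.

A *labeling* is a map $f:V\to[k]$ with $f(s_i)=i$ for all $i$. Its cost $\operatorname{cut}(f)$ is the total weight of the edges whose ends have different labels. It *moves* $v$ if $f(v)\ne\ell_v$, and $M(f)$ denotes the number of moved vertices. The *$r$-move $k$-partitioning problem* asks to minimize $\operatorname{cut}(f)$ subject to $M(f)\le r$. Let $\mathrm{OPT}$ be the minimum.

We use the linear program of [1], which is the Călinescu–Karloff–Rabani relaxation [2] with a budget constraint. Each vertex $v$ receives a probability vector $x_v$ on $[k]$. Put $d(u,v)=\frac12\sum_i|x_u(i)-x_v(i)|$, and let $e_i$ be the $i$-th unit vector. The program is

$$
\min\ \sum_{uv\in E}c_{uv}\,d(u,v)
\qquad\text{subject to}\qquad
x_{s_i}=e_i\ \ (i\in[k]),\qquad
\sum_{v\in V}x_v(\ell_v)\ge n-r .
$$

Throughout, $x$ is an optimal solution, $L$ is its value, and $T_{LP}$ is the time needed to compute it. A labeling $f$ with $M(f)\le r$ gives the feasible solution $v\mapsto e_{f(v)}$ of value $\operatorname{cut}(f)$, so $L\le\mathrm{OPT}$.

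### Previous results

The problem was introduced in [1]. The main theorem there (Theorem 1.3) gives a randomized algorithm with running time $T_{LP}+O(mk)$ that always moves at most $r$ vertices and has expected cost at most $\frac{2k}{k-1}(r+1)\,\mathrm{OPT}$. I know of no other proof of this theorem and no later improvement for general $k$.

By separate arguments, [1] also proves:

- for $\frac12<\gamma<1$, a bicriteria guarantee of at most $\frac r{1-\gamma}$ moves and expected cost at most $\frac5{2\gamma-1}\mathrm{OPT}$ (Theorem 1.4);
- an $(r+1)$-approximation for $k=2$, building on Zhang [6] (Section 6);
- a lower bound of $r+1$ on the integrality gap (Lemma 7.1).

### What is new

We prove the main theorem of [1] in the following stronger form.

**Theorem 1.** *For all $k\ge2$ and $r\ge1$, there is a randomized algorithm with running time $T_{LP}+O(mk)$ whose output $f$ always satisfies $M(f)\le r$ and has*

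$$\mathbb E[\operatorname{cut}(f)]\le 2(r+1)L\le 2(r+1)\,\mathrm{OPT}.$$

The algorithm is the shifted-grid rounding of [1], run on a coarser grid. The bound on its cost is the standard one for a random shift, as in [1].

The new step is the count of moved vertices. In [1, Lemma 4.4], grid cells with and without a terminal need separate calculations. The latter case is a proof by contradiction that singles out the two smallest label classes and estimates a double sum, losing the factor $k/(k-1)$. We instead compare every vertex of a cell with one *extremal* vertex of that cell. Unmoved vertices then contribute no error, and the whole lemma is replaced by inequality (2) below.

Section 2 is the entire proof. It uses no lemma from [1] or elsewhere.

## 2. Proof of Theorem 1

**Algorithm.** Let $g=1/(r+1)$ and draw $\rho$ uniformly from $[0,1)$. Group the vertices into *cells* according to the integer vector $\big(\lfloor x_v(i)/g+\rho\rfloor\big)_{i\in[k]}$. Any two vertices $u,v$ in the same cell satisfy

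$$
|x_u(i)-x_v(i)|<g\qquad\text{for all } i. \tag{1}
$$

In particular, a cell contains at most one terminal. Give all vertices of a cell the label of its terminal if it has one, and otherwise a most frequent initial label in the cell. Call the resulting labeling $f$.

**Cost.** For reals $a\le b$, the difference $\lfloor b+\rho\rfloor-\lfloor a+\rho\rfloor$ is a nonnegative integer with mean $b-a$, so it is nonzero with probability at most $b-a$. By a union bound over the coordinates, $u$ and $v$ lie in different cells with probability at most $2d(u,v)/g$. Only edges between different cells can be cut. Hence

$$\mathbb E[\operatorname{cut}(f)]\le 2L/g=2(r+1)L.$$

**Moves.** Fix $\rho$ and a cell $H$, and let $j$ be the label given to $H$. Let $n_i$ be the number of vertices of $H$ with initial label $i$. Thus $n_j$ vertices of $H$ stay and $t=|H|-n_j$ move. *Choose $u\in H$ with $x_u(j)$ as large as possible.* Then

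$$
\sum_{v\in H}x_v(\ell_v)
\ \le\ \sum_{v\in H}x_u(\ell_v)+gt
\ =\ \sum_{i=1}^k n_i\,x_u(i)+gt
\ \le\ n_j+gt. \tag{2}
$$

The first inequality holds term by term. If $v$ stays, then $\ell_v=j$, so $x_v(\ell_v)\le x_u(\ell_v)$ by the choice of $u$. If $v$ moves, then $x_v(\ell_v)<x_u(\ell_v)+g$ by (1). In particular, this inequality is strict when $t>0$.

For the last inequality, note that $\sum_i n_ix_u(i)$ is a weighted average of the $n_i$. If $H$ has no terminal, then $n_j$ is the largest of them. If $H$ contains $s_j$, then $x_u(j)=1$ and the average equals $n_j$.

Let $M=M(f)$ and suppose $M>0$. Summing (2) over the cells and using the budget constraint gives

$$
n-r\ \le\ \sum_{v\in V}x_v(\ell_v)\ <\ (n-M)+gM .
$$

Therefore $M<r/(1-g)=r+1$, that is, $M\le r$.

**Time.** As in [1], arithmetic operations and floors have unit cost. Isolated vertices can keep their labels and be deleted at the start, since nothing above requires every label to have a terminal. So we may assume $n\le2m$. We may also assume $r\le n$, since a larger budget is vacuous. The vectors defining the cells have $k$ entries in $\{0,\dots,r+1\}$, so radix sort finds the cells in $O(nk)$ time. Labeling a cell $H$ takes $O(|H|+k)$ time. The rounding therefore takes $O(nk)=O(mk)$ time. $\qquad\blacksquare$

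## 3. Consequences of the same proof

**Corollary 2.** *For every $g\in(0,1)$, the rounding moves fewer than $r/(1-g)$ vertices and has expected cost at most $2L/g$. For $k=2$, a variant achieves expected cost at most $L/g$ with the same bound on moves.*

*Proof.* The bounds $M<r/(1-g)$ and $\mathbb E[\operatorname{cut}(f)]\le 2L/g$ above used only $0<g<1$.

For $k=2$, define the cells by the first coordinate alone. Here $|x_u(1)-x_v(1)|=|x_u(2)-x_v(2)|=d(u,v)$. So (1) still holds, and $u,v$ lie in different cells with probability at most $d(u,v)/g$. $\qquad\blacksquare$

Taking $g=\gamma$ improves the cost factor in the bicriteria theorem of [1] from $5/(2\gamma-1)$ to $2/\gamma$, and extends it to all $\gamma\in(0,1)$. Taking $k=2$ and $g=1/(r+1)$ recovers the factor $r+1$. The trade-off for $k=2$ has the same form as that of Hayrapetyan, Kempe, Pál and Svitkina [4] for unbalanced cuts.

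As in [1, 2], the rounding can be derandomized in polynomial time. The cells change at no more than $nk$ values of $\rho$, so one can try every outcome and keep the cheapest.

## Appendix. The factor $r+2$ with a slower rounding

This appendix is not needed for Theorem 1. It shows that the lower bound $r+1$ on the integrality gap is correct up to an additive $1$.

**Theorem 3.** *There is a randomized algorithm with expected polynomial running time whose output always moves at most $r$ vertices and has expected cost at most $(r+2)L$.*

For $i\in[k]$ and $\theta\in[0,1)$, let $S(i,\theta)=\{v:x_v(i)>\theta\}$. The only terminal in this set is $s_i$. We first show how to remove one excess move, using an expansion move in the sense of Boykov, Veksler and Zabih [3].

**Lemma 4.** *Given a labeling $f$ with $M(f)=r+1$, one can find in polynomial time a labeling $f'$ with $M(f')\le r$ and $\operatorname{cut}(f')\le\operatorname{cut}(f)+(r+1)L$.*

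*Proof.* Consider giving label $i$ to all of $S(i,\theta)$. This raises the cost by at most $b_i(\theta)$, the weight of the edges leaving $S(i,\theta)$. The entries of $x_u-x_v$ sum to zero, so $|x_u(i)-x_v(i)|\le d(u,v)$. Hence

$$
\int_0^1 b_i(\theta)\,d\theta=\sum_{uv\in E}c_{uv}\,|x_u(i)-x_v(i)|\le L. \tag{3}
$$

The relabeling lowers the number of moves by

$$h_i(\theta)=\sum_{v\in S(i,\theta)}\big(\mathbf 1[\ell_v=i]-\mathbf 1[\ell_v=f(v)]\big),$$

which may be negative. The set of $\theta$ with $v\in S(i,\theta)$ has measure $x_v(i)$, so

$$
\sum_i\int_0^1h_i(\theta)\,d\theta=\sum_v x_v(\ell_v)-\big(n-M(f)\big)\ge1. \tag{4}
$$

Let $t_i$ be the number of vertices with initial label $i$ that $f$ moves. Then $h_i(\theta)\le t_i$ and $\sum_it_i=r+1$. Let $p_i$ be the measure of $\{\theta:h_i(\theta)>0\}$. By (4), $\sum_it_ip_i\ge1$, so some pair $(i,\theta)$ has $h_i(\theta)>0$.

Among such pairs, choose one with the least $b_i(\theta)$, and call this value $\beta$. By (3), $\beta p_i\le L$ for every $i$. Thus

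$$\beta\le\sum_it_i\,\beta p_i\le(r+1)L .$$

The chosen pair gives $f'$. It can be found by enumeration, because each $i$ has at most $n+1$ distinct sets $S(i,\theta)$. $\qquad\blacksquare$

*Proof of Theorem 3.* We use the rounding of Kleinberg and Tardos [5] and recall its analysis. Repeatedly draw $(i,\theta)$ uniformly and give label $i$ to the still unlabeled vertices of $S(i,\theta)$. Each round hits a given vertex with probability $1/k$, so this produces a labeling $F$ in $O(k\log n)$ expected rounds. Moreover, $\Pr[F(v)=i]=x_v(i)$.

An edge $uv$ is cut only if the first round that hits $u$ or $v$ hits just one of them. This has probability

$$\frac{\sum_i|x_u(i)-x_v(i)|}{\sum_i\max\{x_u(i),x_v(i)\}}\le2d(u,v).$$

So $\mathbb E[M(F)]\le r$ and $\mathbb E[\operatorname{cut}(F)]\le2L$. The quantity $\Phi(F)=\operatorname{cut}(F)+L\cdot M(F)$ therefore has mean at most $(r+2)L$.

Resample $F$ until $M(F)\le r+1$. By Markov's inequality, each trial succeeds with probability at least $2/(r+2)$. Every rejected outcome has $\Phi\ge(r+2)L$, so the accepted sample still satisfies $\mathbb E[\Phi(F)]\le(r+2)L$.

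Output $F$ if $M(F)\le r$, and otherwise apply Lemma 4. In both cases the output moves at most $r$ vertices and costs at most $\Phi(F)$. $\qquad\blacksquare$
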